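\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theoreme}{Th\'eor\`eme}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\uK}{\underline{K}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}\tau}}
\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\pv}{p.v.}

\title{{\normalsize Partial Differential Equations}\\[1ex]
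Sharp convergence to Barenblatt profiles\\
for a nonlocal porous medium equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Biler, Imbert and Karch found explicit self-similar solutions of
$\partial_tu=\nabla\cdot(u\nabla^{\alpha-1}u^{m-1})$. For $m\ge3/2$,
$0<\alpha<2$ and $d(m-1)+\alpha>1$, we prove that they attract all bounded,
integrable, nonnegative weak solutions of locally finite energy in $\R^d$.
For compactly supported data we obtain the optimal rate, both before and
after recentring. The proof rests on a comparison principle with these
solutions, which holds exactly when $m\ge3/2$. We also prove that the
profiles are unique for all $m>1$.

\medskip\noindent{\bf R\'esum\'e.}
{\bf Convergence optimale vers les profils de Barenblatt pour une \'equation
des milieux poreux non locale.}
Pour $m\ge3/2$, les solutions auto-similaires de Biler, Imbert et Karch
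d\'ecrivent le comportement en temps long des solutions positives. Nous
d\'eterminons le taux optimal pour les donn\'ees \`a support compact.
\end{abstract}

\section*{Version fran\c{c}aise abr\'eg\'ee}

Soit $U_R$ la solution auto-similaire \eqref{self} de \eqref{eqm}, et
supposons $\lambda=(d(m-1)+\alpha)^{-1}<1$.

\begin{theoreme}
Soient $m\ge3/2$ et $u$ une solution d'\'energie de m\^eme masse que $U_R$.
Alors $\|u(t)-U_R(t)\|_1\to0$. Si $u_0$ est \`a support compact, il existe
$x_0\in\R^d$ tel que $\|u(t)-U_R(t,\cdot-x_0)\|_1=O(t^{-\gamma})$, o\`u
l'exposant $\gamma>\lambda$, donn\'e par \eqref{gamma}, est optimal.
\end{theoreme}

La preuve utilise un principe de comparaison avec $U_R$, qui est faux pour
$m<3/2$.

\section{Introduction}

We consider nonnegative solutions of the Cauchy problem
\begin{equation}\label{eqm}
\partial_tu=\nabla\cdot\big(u\nabla^{\alpha-1}(u^{m-1})\big),\qquad
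u(0,x)=u_0(x),\qquad x\in\R^d,\ t>0,
\end{equation}
where $d\ge1$, $m>1$ and $0<\alpha<2$. The operator
$\nabla^{\alpha-1}=\nabla(-\Delta)^{\frac\alpha2-1}$ has symbol
$i\xi|\xi|^{\alpha-2}$. Thus mass moves down the gradient of a nonlocal
pressure, and $\alpha=2$ would give the porous medium equation. As in
\cite{BIK2}, we assume throughout that
\begin{equation}\label{standing}
d(m-1)+\alpha>1 .
\end{equation}
This makes the velocity of every bounded integrable density well defined.
When $m\ge3/2$, it excludes only the case $d=1$, $\alpha\le2-m$.

Biler, Imbert and Karch \cite{BIK1} discovered explicit compactly supported
self-similar solutions of \eqref{eqm}. Weak solutions with the same
$L^p$ decay were constructed in \cite{BIK2}, and for more general exponents
in \cite{DD}. Imbert \cite{I} showed that supports grow at most like
$t^{1/\alpha}$.

More is known for $m=2$, where \eqref{eqm} is a gradient flow. Caffarelli and
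V\'azquez \cite{CV1,CV2} constructed solutions and proved that they approach
the self-similar ones, without a rate. Carrillo, Huang, Santos and V\'azquez
\cite{CHSV} obtained a rate for $d=1$ by displacement convexity, and left the
sharp rate in several dimensions as an open problem. Convergence without a
rate was recently extended to anisotropic kernels in \cite{CGPS}. For $m\ne2$
we know of no earlier convergence result.

In this paper we prove \emph{convergence in every dimension for all
$m\ge3/2$, with the optimal rate} when $u_0$ has compact support. In
particular, we determine the rate asked for in \cite{CHSV} for such data. The
results hold for all weak solutions of locally finite energy, so they do not
depend on uniqueness for \eqref{eqm}. We do not prove convergence for
$1<m<3/2$. In that range we show that the profile is unique, that supports
grow at most at the self-similar speed, and that our comparison principle
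fails.

We use barriers in place of an entropy. The study of contact points for
\eqref{eqm} goes back to \cite{CV1,I}, where the nonlocal drift is absorbed by
the diffusion near the contact point and is treated as an error elsewhere.
Our starting point is that no error occurs for a barrier $U$ such that
$U^{1/\alpha}$ is concave on its support. The self-similar solutions have this
property exactly when $m\ge3/2$. Moreover, the gap between the solution and the
barrier can be used to push the barrier down.

\section{Self-similar solutions}

Put $n=m-1$ and $\lambda=(dn+\alpha)^{-1}\in(0,1)$. Equation \eqref{eqm} is
invariant under $u\mapsto s^{d\lambda}u(st,s^\lambda x)$, and the invariant
solutions of \cite{BIK1} are
\begin{equation}\label{self}
U_R(t,x)=t^{-d\lambda}
\Big(k\big(R^2-|x|^2t^{-2\lambda}\big)_+^{\frac\alpha2}\Big)^{\frac1n},
\qquad
k=\frac{d\lambda\,\Gamma(\frac d2)}
{2^\alpha\Gamma(1+\frac\alpha2)\Gamma(\frac{d+\alpha}2)} .
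\end{equation}
They come from the following form of Getoor's identity \cite{G,BIK1}:
\begin{equation}\label{getoor}
k\nabla^{\alpha-1}(R^2-|y|^2)_+^{\frac\alpha2}=-\lambda y
\qquad\text{for }|y|<R .
\end{equation}

\begin{definition}[Energy solutions]
Let $0\le u_0\in L^1\cap L^\infty(\R^d)$. A function $u\ge0$ is an
\emph{energy solution} of \eqref{eqm} if, for every $t_1>0$, it is bounded on
$(0,t_1)\times\R^d$ and $u^n\in L^2(0,t_1;H^{\alpha/2}_\loc)$, if
$\int u(t)\le\int u_0$ for a.e.\ $t$, and if
\[
\iint u\big(\partial_t\varphi-\nabla^{\alpha-1}(u^n)\cdot\nabla\varphi\big)
\dd x\dd t+\int u_0\,\varphi(0,\cdot)\dd x=0
\qquad\text{for all }\varphi\in C_c^\infty([0,\infty)\times\R^d).
\]
\end{definition}

We always take the weakly continuous representative of $t\mapsto u(t)$.
Energy solutions exist for all such $u_0$ and conserve mass
(Propositions~\ref{existence} and \ref{confinement}).

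\begin{theorem}[Asymptotics]\label{main}
Let $m\ge3/2$. Let $u$ be an energy solution of mass $M>0$, and let $U_R$ have
the same mass.
\begin{enumerate}
\item[(i)] For $1\le p<\infty$, we have
$t^{d\lambda(1-1/p)}\|u(t)-U_R(t)\|_p\to0$ as $t\to\infty$.
\item[(ii)] Define the exponent $\gamma>\lambda$ by
\begin{equation}\label{gamma}
\gamma=1\quad\text{if }d=1,\qquad
\gamma=\min\Big\{1,\ \frac{2(d+\alpha)}{d+2}\,\lambda\Big\}\quad\text{if }d\ge2 .
\end{equation}
If $u_0$ has compact support, there are a unique $x_0\in\R^d$ and a constant
$C$ such that, for large $t$,
\begin{equation}\label{rate}
u(t,x)\le U_{R+Ct^{-\gamma}}(t,x-x_0),\qquad
\|u(t)-U_R(t,\cdot-x_0)\|_1\le Ct^{-\gamma}.
\end{equation}
In particular $\|u(t)-U_R(t)\|_1\le Ct^{-\lambda}$, and $u(t)$ is supported in
the ball of centre $x_0$ and radius $Rt^\lambda+Ct^{\lambda-\gamma}$.
\item[(iii)] Both rates are optimal. If $x_0\ne0$, then
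$\|u(t)-U_R(t)\|_1\ge ct^{-\lambda}$ for large $t$. For each $d,\alpha,m$ there
is a compactly supported energy solution with
$\|u(t)-U_R(t,\cdot-x_0)\|_1\ge ct^{-\gamma}$ for large $t$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Comparison]\label{comparison}
If $m\ge3/2$ and $u_0\le U_R(t_0,\cdot-x_0)$ for some $R,t_0>0$ and
$x_0\in\R^d$, then every energy solution satisfies
$u(t)\le U_R(t_0+t,\cdot-x_0)$ for all $t>0$. If $m<3/2$, there is a datum
$u_0\le U_1(1)$ for which every energy solution violates $u(t)\le U_1(1+t)$ at
arbitrarily small times.
\end{theorem}

\begin{theorem}[Uniqueness of profiles]\label{unique}
Let $m>1$. Suppose that $0\le\Phi\in L^1\cap L^\infty$, $\Phi\not\equiv0$,
$\Phi^n\in H^{\alpha/2}_\loc$, and
$\nabla\cdot\big(\Phi(\lambda y+\nabla^{\alpha-1}\Phi^n)\big)=0$ in the sense
of distributions. Then $\Phi=U_R(1,\cdot)$ for some $R>0$. If $\Phi$ has
compact support, \eqref{standing} is not needed.
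\end{theorem}

The proofs are written in similarity variables. Set
\[
u(t,x)=k^{\frac1n}(1+t)^{-d\lambda}
\rho\big(\lambda\log(1+t),\,x(1+t)^{-\lambda}\big),\qquad w=\rho^n .
\]
From now on $x$ and $y$ both denote rescaled points. The equation becomes
\begin{equation}\label{resc}
\partial_\tau\rho=\dv(\rho\,v[w]),\qquad v[w](x)=x+Tw(x),\qquad
T=\tfrac k\lambda\nabla^{\alpha-1}.
\end{equation}
With $\A=-\dv T$ and a constant $c_*=c_*(d,\alpha)>0$, we have
\[
Tf(x)=c_*\pv\!\int\frac{(f(y)-f(x))(y-x)}{|x-y|^{d+\alpha}}\dd y,\qquad
\A f(x)=\alpha c_*\pv\!\int\frac{f(x)-f(y)}{|x-y|^{d+\alpha}}\dd y .
\]
We also put $b=\min\{1,n\}$ and $q=1/b$. Then $w(\tau)\in L^q$, and
\eqref{standing} gives
\begin{equation}\label{tail}
|y|^{1-d-\alpha}\in L^{q'}(\{|y|>1\}).
\end{equation}
Hence $v[w]$ belongs to $L^2_\tau H^{1-\alpha/2}_y$, locally. After a further
scaling of $\rho$, mass $M$ will correspond to the profile of radius $1$.

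If $\phi$ is concave on a ball and negative on its boundary, we write
$\Omega=\{\phi>0\}$ and $W=\phi^{\alpha/2}1_\Omega$. The density $W^{1/n}$
solves \eqref{resc} when
\[
\partial_\tau\phi=\NN(\phi):=
\nabla\phi\cdot v[W]+\tfrac{2n}\alpha\,\phi\dv v[W]\qquad\text{in }\Omega .
\]
By \eqref{getoor}, $\NN(R^2-|y|^2)=0$. The optimal rate requires two facts
about perturbations of this profile. Let $\PP$ be the space of polynomials of
degree at most $2L$, where $L\ge1$, with any norm. Let $B=B_{5/4}$, and let
$\dd e$ be the uniform probability measure on the unit sphere $\Sp$.

\begin{lemma}\label{contour}
Let $\phi=1-|y|^2+F$ on $B$, with $F\in\PP$ small. For $x\in\Omega$,
\begin{equation}\label{cf}
TW(x)=-\frac d\alpha\int_\Sp e\ \frac1{2\pi i}\oint_{|z|=5}
\Big(\frac{\phi(x+ze)}{-z^2}\Big)^{\frac\alpha2}\dd z\dd e .
\end{equation}
Consequently $v[W]|_\Omega$ extends to $\overline B$ as an analytic function of
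$(F,x)$, and $\NN(\phi)=\LL F+O(\|F\|^2)$ uniformly in $\Omega$, for a linear
map $\LL:\PP\to\PP$.
\end{lemma}

\begin{proof}
Put $\psi(z)=-\phi(x+ze)/z^2$. For $x\in\overline B$ and $|z|=5$ we have
$|\psi-1|<1$, so the principal power $\psi^{\alpha/2}$ is defined. By Rouch\'e's
theorem, $\phi(x+ze)$ has exactly two zeros in $|z|<5$. If $x\in\Omega$, they
are the parameters $r_-<0<r_+$ at which the line $x+\R e$ meets
$\partial\Omega$. Thus $\psi=(1-r_+/z)(1-r_-/z)h(z)$, with $h$ zero-free in the
disc, and $\psi^{\alpha/2}$ continues holomorphically to the disc minus
$[r_-,r_+]$. Its boundary value from above is
$e^{i\pi\alpha\,{\rm sgn}(r)/2}W(x+re)|r|^{-\alpha}$.

Shrink the contour to the cut together with the circle $|z|=\eps$. The circle
contributes
\[
2iW(x)\eps^{1-\alpha}\int_0^\pi
\cos\big(\tfrac{\pi\alpha}2+(1-\alpha)\theta\big)\dd\theta+O(\eps^{2-\alpha}),
\]
and this integral vanishes by the symmetry $\theta\mapsto\pi-\theta$. Hence
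\[
\oint\psi^{\alpha/2}\dd z=-2i\sin\tfrac{\pi\alpha}2\ \pv\!\int_\R
W(x+re)\,{\rm sgn}(r)\,|r|^{-\alpha}\dd r .
\]
Polar coordinates in $TW$ now give \eqref{cf} up to a factor independent of
$F$ and $x$. For $F=0$ the inner integral in \eqref{cf}, divided by $2\pi i$,
equals $\alpha\,x\cdot e$, so \eqref{getoor} fixes the factor.

Differentiating in $F$, we get $v[W]=SF+O(\|F\|^2)$ in $C^1(\overline B)$,
where
\begin{equation}\label{S}
SF(x)=\frac d2\int_\Sp e\ \frac1{2\pi i}\oint
\Big(1+\frac{2x\cdot e}z+\frac{|x|^2-1}{z^2}\Big)^{\frac\alpha2-1}
\frac{F(x+ze)}{z^2}\dd z\dd e .
\end{equation}
Expansion at $z=\infty$ shows that $SF$ is a polynomial of degree at most
$\deg F-1$. The claim follows with
$\LL F=-2y\cdot SF+\frac{2n}\alpha(1-|y|^2)\dv SF$.
\end{proof}

\begin{lemma}\label{spectrum}
Let $n\ge1/2$ and $\nu=\gamma/\lambda$. There is an $\LL$-invariant
decomposition $\PP=\PP_0\oplus\PP_1\oplus\PP_2$, where $\PP_0$ consists of the
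constants and $\PP_1$ of the linear forms, such that $\LL=0$ on $\PP_0$,
$\LL=-{\rm Id}$ on $\PP_1$, and $\|e^{\tau\LL}\|\le Ce^{-\nu\tau}$ on $\PP_2$.
\end{lemma}

\begin{proof}
Clearly $S1=0$. Let $F=|y|^{2j}P$, with $P$ a homogeneous harmonic polynomial
of degree $\ell$, and let $i=\ell+2j\ge1$. By \eqref{S}, the part of $SF$ of
degree $i-1$ is
\[
\frac d{2(i-1)!}\int_\Sp e\,(x\cdot\nabla)^{i-1}g(e)\dd e,\qquad
g(y)=|y|^{\alpha-2}F(y).
\]
This field is a gradient and depends on $F$ equivariantly under $O(d)$. By
Schur's lemma it equals $\frac12t_{\ell,j}\nabla F$ for some number
$t_{\ell,j}$.

For $h$ homogeneous of degree $\beta$, the divergence theorem gives
$\int_\Sp\nabla h=(d+\beta-1)\int_\Sp eh$. Take the scalar product of the field
above with $x$, use this identity, and apply $F(\partial_x)$. We obtain
\[
t_{\ell,j}=\frac d{d+\alpha-2}\,\frac{I(\frac\alpha2-1)}{I(0)},\qquad
I(s)=\int_\Sp F(\partial)\big(|y|^{2s}F\big),
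\]
understood by continuity in $\alpha$ if $d+\alpha=2$. Now
$\Delta^j(|y|^{2s+2j}P)=4^j(s+1)_j(s+\ell+\frac d2)_j|y|^{2s}P$, where
$(\cdot)_j$ is the rising factorial. The same sphere identity and
$\ell P=y\cdot\nabla P$ give, by induction on $\ell$,
$\int_\Sp P(\partial)h=\prod_{r=1}^\ell(d+\beta+\ell-2r)\int_\Sp Ph$.
Therefore $I(s)=2^i(s+1)_j(s+\frac d2)_{\ell+j}\int_\Sp P^2$. It follows that
$\LL F=-\mu_{\ell,j}F+(\text{terms of lower degree})$, with
\begin{equation}\label{mu}
\mu_{\ell,j}=\Big(\ell+2j+\frac{2n}\alpha\,j(2j+2\ell+d-2)\Big)
\frac{(\frac\alpha2)_j}{j!}\,
\frac{(\frac{d+\alpha}2)_{\ell+j-1}}{(\frac d2+1)_{\ell+j-1}} .
\end{equation}
In particular $\mu_{1,0}=1$, and linear forms are eigenfunctions by parity. In
degree two we have $\mu_{0,1}=1/\lambda$ and, if $d\ge2$,
$\mu_{2,0}=\frac{2(d+\alpha)}{d+2}$. The smallest of these degree two values is
$\nu$, and $\nu>1$.

We claim that $\mu_{\ell,j}>\nu$ when $i\ge3$. For $j\ge1$ and $r=\ell+j-1$,
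\[
\mu_{\ell,j}=d\Big(n+\frac{\alpha i}{2j(d+2r)}\Big)
\prod_{s=1}^{j-1}\Big(1+\frac\alpha{2s}\Big)
\prod_{s=0}^{r-1}\Big(1+\frac\alpha{d+2s}\Big).
\]
If $d\ge2$ and $i\ge3$, this exceeds $n(d+\alpha)\ge\mu_{2,0}$. Also, for
$d\ge2$ and $\ell\ge1$,
\[
\frac{\mu_{\ell+1,0}}{\mu_{\ell,0}}
=\frac{(\ell+1)(d+\alpha+2\ell-2)}{\ell(d+2\ell)}>1 .
\]
If $d=1$, then $\ell\in\{0,1\}$ and
$\mu_{\ell,j}=(n+\frac\alpha{i-1})\prod_{s=1}^{i-2}(1+\frac\alpha s)$ for
$i\ge2$. This is strictly increasing in $i$, because $n\ge1/i$. The claim is
proved.

Thus $\LL$ is block triangular with respect to the degree. The eigenvalue
$-\nu$ occurs only in the block of degree two, which is diagonalizable, so it
is semisimple. Take for $\PP_2$ the sum of the generalized eigenspaces with
eigenvalues at most $-\nu$.
\end{proof}

\begin{remark}
For $\alpha=2$, formula \eqref{mu} gives the spectrum of the linearized porous
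medium equation computed by Seis \cite{Se}. The action of
$(-\Delta)^{\alpha/2}$ on polynomials with the weight
$(1-|y|^2)_+^{\alpha/2}$ is known, see \cite{DKK}. Formula \eqref{cf} also
allows the support to vary.
\end{remark}

\section{The Cauchy problem}

In this section $m>1$ is arbitrary, subject to \eqref{standing}. We first check
that the approximation scheme of \cite{BIK2} produces energy solutions.

\begin{proposition}\label{existence}
Every $0\le u_0\in L^1\cap L^\infty$ has an energy solution.
\end{proposition}

\begin{proof}
Let $G(z)=(z^2+\delta^2)^{n/2}-\delta^n$, with $0<\delta<1$. Approximate $u_0$
in $L^1$ by nonnegative data in $C_c^\infty$, without increasing the $L^1$ and
$L^\infty$ norms. By \cite[Theorem 5.1 of the arXiv version]{BIK2}, the
equation
$\partial_tu=\delta\Delta u+\nabla\cdot(u\nabla^{\alpha-1}G(u))$
has a global nonnegative weak solution with $\|u(t)\|_p\le\|u(0)\|_p$ for
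$1\le p\le\infty$. Its flux, and hence $\nabla u$, is locally square
integrable.

Put $f=G(u)$. Since $G(z)\le Cz^b$ on bounded sets, $f$ is bounded in
$L^q\cap L^\infty$ uniformly in $\delta$. On $[0,\|u_0\|_\infty]$, the function
$\eta(z)=z\int_z^{\|u_0\|_\infty}G(s)s^{-2}\dd s$ is concave, is bounded
uniformly in $\delta$, and satisfies $\eta-z\eta'=G$. For
$\chi\in C_c^\infty$ we get
\[
\frac{\rm d}{{\rm d}t}\int\chi^2\eta(u)\ge
\langle\chi^2f,(-\Delta)^{\frac\alpha2}f\rangle
-\int\eta(u)\nabla\chi^2\cdot\nabla^{\alpha-1}f
+\delta\int\eta(u)\Delta\chi^2 .
\]
The first term on the right is at least $\|\chi f\|_{\dot H^{\alpha/2}}^2-C$.
The commutator $[\chi,\nabla^{\alpha-1}]$ has a locally integrable kernel, so
\eqref{tail} gives
$\|\chi\nabla^{\alpha-1}f\|_2\le C(1+\|\chi f\|_{H^{\alpha/2}})$.
Hence $f$ is bounded in $L^2_tH^{\alpha/2}_x$ and $\partial_tu$ is bounded in
$L^2_tH^{-2}_x$, locally and uniformly in $\delta$.

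The inverses $G^{-1}$ are equicontinuous on bounded sets. By the Aubin--Lions
argument, a subsequence of $u$ converges a.e.\ as $\delta\to0$. Along it,
$\nabla^{\alpha-1}f$ converges weakly in $L^2_\loc$, the tails being uniformly
small by \eqref{tail}. The limit is an energy solution.
\end{proof}

From now on $\rho$ is a rescaled energy solution, $v=v[w]$, and
$M=\int\rho(0)$. The next lemma is a renormalization property in the sense of
\cite{DL}. Its proof uses the commutator of \cite{CET}.

\begin{lemma}\label{chain}
Let $\Psi(\tau,y,z)$ be $C^1$ and compactly supported in $y$, with
$\partial_z\Psi$ locally Lipschitz in $(y,z)$, locally uniformly in $\tau$. Then
$\tau\mapsto\int\Psi(\tau,y,w)\dd y$ is locally absolutely continuous on
$[0,\infty)$, and
\begin{equation}\label{cr}
\ddt\int\Psi=\int(\partial_\tau\Psi-\nabla_y\Psi\cdot v)
+\langle nw\,\partial_z\Psi-\Psi,\dv v\rangle .
\end{equation}
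In particular $\rho\in C([0,\infty);L^1_\loc)$.
\end{lemma}

\begin{proof}
The identity is trivial if $\Psi$ does not depend on $z$, so assume
$\Psi(\tau,y,0)=0$. We may also assume that $\Psi=0$ for $z\le\kappa$, for some
$\kappa>0$. Indeed, replace $z$ by $\kappa\eta(z/\kappa)$, where $\eta$ is
smooth, $\eta=0$ on $[0,1]$ and $\eta(z)=z$ for $z\ge2$. The functions
$nz\partial_z\Psi-\Psi$ stay uniformly Lipschitz, so the first entry of the
bracket converges weakly in $L^2H^{\alpha/2}$ as $\kappa\to0$.

Let a subscript $\eps$ denote mollification in space, and let $\omega_\eps f(x)$
be the root mean square of $f(y)-f(y')$ over $y,y'\in B_\eps(x)$. Then
$\partial_\tau\rho_\eps=\dv(\rho_\eps v_\eps)+\dv r_\eps$, where
$r_\eps=(\rho v)_\eps-\rho_\eps v_\eps$. Since $r_\eps$ is a covariance,
$|\dv r_\eps|\le C\eps^{-1}(\omega_\eps\rho)(\omega_\eps v)$.

At points where $\rho_\eps^n\ge\kappa$ or $w_\eps\ge\kappa$, we have
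\[
\omega_\eps\rho+|\rho_\eps-w_\eps^{1/n}|\le C_\kappa\,\omega_\eps w .
\]
For $n\le1$ this holds because $\rho$ is a Lipschitz function of $w$. For $n>1$,
use $|\rho-s|\le s^{1-n}|w-s^n|$ with $s=w_\eps(x)^{1/n}\ge\rho_\eps(x)$.
Furthermore, in $L^2_\loc$ of space-time,
\[
\omega_\eps w=o(\eps^{\alpha/2}),\qquad
\omega_\eps v=O(\eps^{1-\alpha/2}),\qquad
\dv v_\eps=O(\eps^{-\alpha/2}).
\]
Apply the classical chain rule to $\Psi(\tau,y,\rho_\eps^n)$. By these bounds,
the term containing $\dv r_\eps$ tends to zero, and $\rho_\eps^n$ can be
replaced by $w_\eps$ in the coefficient of $\dv v_\eps$. That coefficient then
converges weakly in $L^2H^{\alpha/2}$, while $\dv v_\eps$ converges strongly in
$L^2H^{-\alpha/2}_\loc$. This proves \eqref{cr}, integrated between any two
times. The choice $\Psi=\chi(y)\rho^{2+2n}$ and weak continuity give strong
continuity.
\end{proof}

We now prove an integral form of the contact argument. For a function $Z$, put
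\[
K_Z(x,y)=c_*\frac{\alpha bZ(x)+\nabla Z(x)\cdot(y-x)}{|x-y|^{d+\alpha}},
\]
so that $\nabla Z\cdot Tf-bZ\A f=\pv\int(f(y)-f(x))K_Z(x,y)\dd y$.

\begin{lemma}\label{barrier}
Let $Z\ge0$ be $C^1$ on $[\tau_1,\tau_2]\times\R^d$. Assume that $Z(\tau)$ is
$C^{1,1}$, is supported in $\overline B_{R(\tau)}$, and satisfies
$|\nabla^2Z|\le NR(\tau)^{-2}$, with $R>0$ continuous. Put $W=Z^{n/b}$, and
suppose that a.e.\ in $\{Z>0\}$
\begin{equation}\label{super}
\partial_\tau Z\ge\nabla Z\cdot v[W]+bZ\dv v[W]
-\int(W-w)_+(y)K_Z(x,y)\dd y ,
\end{equation}
where the integral may equal $+\infty$. Then
$Y=\int(\rho^b-Z)_+^q+\big(M-\int\rho\big)$ satisfies
\[
Y(\tau_2)\le Y(\tau_1)\exp\Big(CN\int_{\tau_1}^{\tau_2}R^{-\alpha}\dd\tau\Big),
\]
with $C$ depending only on $d,\alpha,n$ and a bound for $\rho$ on
$[\tau_1,\tau_2]\times\R^d$.
\end{lemma}

\begin{proof}
It suffices to consider short intervals, on which $R$ may be taken constant.
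Since $Z\ge0$, we have $|\nabla Z|^2\le2NR^{-2}Z$. Therefore
\begin{equation}\label{neg}
(K_Z)_-\le CNR^{-2}|x-y|^{2-d-\alpha}.
\end{equation}
Let $\chi$ be a cutoff equal to $1$ on $B_R$ and supported in $B_{2R}$. Put
$a=(w-W)_+$ and $D=(W-w)_+$. For small $s>0$, put
\[
Z_s=(W+s)^{b/n},\qquad \Psi_s=(\rho^b-Z_s)_+^q,\qquad
H_s(a)=(a-s)_+^q,\qquad h_s=H_s'(a),
\]
so that $h_s=1_{\{a>s\}}$ if $q=1$. After averaging in $s$ against a smooth
probability density supported in $(\kappa,2\kappa)$, the function $\chi\Psi_s$
is admissible in Lemma~\ref{chain}. The next identity is understood after this
averaging, and its double integrals are limits of integrals over
$|x-y|>\eps$.

Since $\rho\,\partial_\rho\Psi_s-\Psi_s=bh_sZ_s$ and $w=W+a-D$, we obtain
\[
\ddt\int\chi\Psi_s+\int\Psi_s\nabla\chi\cdot v=I_1+I_2,
\]
where, with $K_s=\chi(x)K_{Z_s}$,
\begin{align*}
I_1&=\int\chi h_s\big(\nabla Z_s\cdot v[W]+bZ_s\dv v[W]-\partial_\tau Z_s\big)
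-\iint h_s(x)D(y)K_s,\\
I_2&=\iint h_s(x)\big(a(y)-a(x)\big)K_s .
\end{align*}
Let $\theta_s=(Z/Z_s)^{n/b-1}\in[0,1]$. The first derivatives of $Z_s$ are
$\theta_s$ times those of $Z$, and $0\le Z_s-\theta_sZ\le s^{b/n}$. Hence
$K_s\ge\theta_sK_Z$. By \eqref{super}, \eqref{neg} and monotone convergence,
$I_1=O(\kappa^{b/n})$ from above.

We estimate $I_2$ uniformly in $s$ and $\eps$. The inequality for
$|\nabla Z|^2$ gives $|\nabla^2Z_s|+|\nabla^2(\chi Z_s)|\le CNR^{-2}$ for small
$s$. In the region $|x-y|>R$, the term containing $a(x)$ is nonpositive,
because the odd part of $K_s$ integrates to zero. There
$|K_s|\le CNR^{-1}|x-y|^{1-d-\alpha}1_{B_{2R}}(x)$, so by \eqref{tail} and
H\"older's inequality the term containing $a(y)$ is at most
$CNR^{-\alpha}\int a^q$.

In the region $\eps<|x-y|\le R$, convexity gives
\[
h_s(x)(a(y)-a(x))=H_s(a(y))-H_s(a(x))-E,\qquad
0\le E\le C(a(x)^q+a(y)^q).
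\]
By \eqref{neg}, the contribution of $-E$ is at most $CNR^{-\alpha}\int a^q$. The
rest equals
\[
\int H_s(a(y))\int_{\eps<|x-y|\le R}\big(K_s(x,y)-K_s(y,x)\big)\dd x\dd y .
\]
The numerator of $K_s(x,y)-K_s(y,x)$ is linear in $x-y$, up to an error
$O(NR^{-2}|x-y|^2)$. The linear part integrates to zero, and we get the same
bound. Thus $I_2\le CNR^{-\alpha}\int a^q\le CNR^{-\alpha}Y$.

Let $\kappa\to0$. We have $\Psi_0=\rho$ outside $B_R$, so
$Y=M+\int\chi(\Psi_0-\rho)$ and
$\int\Psi_0\nabla\chi\cdot v=-\ddt\int\chi\rho$. Hence
$Y'\le CNR^{-\alpha}Y$.
\end{proof}

Our barriers have the form $W=\Theta(\phi)$, with $\Theta$ increasing. With
$\zeta=n\Theta(\phi)/\Theta'(\phi)$, condition \eqref{super} becomes
\begin{equation}\label{super2}
\begin{gathered}
\partial_\tau\phi\ge\nabla\phi\cdot v[W]+\zeta\dv v[W]
-\int(W-w)_+(y)K(x,y)\dd y,\\
K(x,y)=c_*\frac{\alpha\zeta(x)+\nabla\phi(x)\cdot(y-x)}{|x-y|^{d+\alpha}} .
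\end{gathered}
\end{equation}
If $\phi$ is concave, then $K(x,y)<0$ forces $\phi(y)\le\phi(x)$ and
$|x-y|\ge\alpha\zeta(x)/|\nabla\phi(x)|$. So if $W$ is supported in a fixed
ball on which $\nabla\phi$ is bounded,
\begin{equation}\label{bad}
\int W(y)K_-(x,y)\dd y\le CW(x)\int_{c\zeta(x)}^Cr^{-\alpha}\dd r .
\end{equation}
We fix the exponent $p=2nd+2$ for the rest of the paper.

\begin{proposition}\label{confinement}
The solution $\rho$ conserves mass and is bounded on $[0,\infty)\times\R^d$.
There is $R_*$ such that $\int_{|y|>R_*}\rho(\tau)\to0$ as $\tau\to\infty$. If
$u_0$ has compact support, this integral vanishes for large $\tau$.
\end{proposition}

\begin{proof}
Take $W=A\phi_+^p$, where $\phi=1-|y|^2/R(\tau)^2$ and $R'=-R/2$. Then
$\zeta=n\phi/p$, and
\[
\partial_\tau\phi-y\cdot\nabla\phi-d\zeta\ge1-\tfrac32\phi .
\]
By scaling and \eqref{bad},
$|\nabla\phi\cdot TW|+\zeta|\A W|+\int WK_-\le CAR^{-\alpha}$. So \eqref{super2}
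holds where $\phi\le1/2$, provided that $AR^{-\alpha}$ is small.

If $\phi(x)\ge1/2$ and $R$ is large, then $W\ge4^{-p}A$ and $K(x,\cdot)\ge c$ on
$B_1(x)$. The set $\{w\ge4^{-p}A/2\}$ has measure at most $CMA^{-1/n}$. Hence
$\int(W-w)_+K_+\ge cA\ge1$ for large $A$. Fix such an $A\ge2\sup w(0)$. Then
\eqref{super2} holds as long as $R\ge R_*$, for some $R_*$.

Given $\tau_2$, use Lemma~\ref{barrier} on $[0,\tau_2]$ with
$R(\tau_2)=R_2\ge R_*$. Since $\int R^{-\alpha}\dd\tau\le CR_*^{-\alpha}$, we get
\[
Y(\tau_2)\le C\int_{|y|\ge cR_2e^{\tau_2/2}}\rho(0),
\]
where $C$ depends on $\tau_2$ only through a bound for $\rho$ on
$[0,\tau_2]$. Letting $R_2\to\infty$ gives $\int\rho(\tau_2)=M$ and
$w(\tau_2)\le A$. Thus $C$ can be chosen independent of $\tau_2$, and
$R_2=R_*$ gives the other claims.
\end{proof}

In the original variables, compact supports therefore have radius
$O(t^\lambda)$ as $t\to\infty$. This improves the exponent $1/\alpha$ of
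\cite{I}.

\section{Comparison with self-similar solutions}

For $W=\phi^{\alpha/2}$ we have $\alpha\zeta=2n\phi$. If $\nabla^2\phi\le-{\rm Id}$,
the numerator of $K$ in \eqref{super2} is then at least
\begin{equation}\label{key}
(2n-1)\phi(x)+\phi(y)+\tfrac12|x-y|^2 .
\end{equation}
This is where the condition $n\ge1/2$ enters. Since $W$ is not smooth at
$\partial\Omega$, we must regularize it. Fix a nondecreasing function $\eta$,
smooth on $(\frac12,\infty)$, with $\eta(s)=(s-\frac12)_+^p$ for $s\le\frac34$
and $\eta=1$ on $[1,\infty)$. Put $W_\omega=W\eta(\phi/\omega)$.

\begin{proposition}\label{concave}
Let $n\ge1/2$, and let $\phi\in C^1([\tau_1,\tau_2];C^2(\overline{B'}))$ for a
ball $B'$. Assume that $\nabla^2\phi\le-{\rm Id}$, that $\max\phi(\tau)>0$, that
$\phi<0$ on $\partial B'$, and that $\A W$ is bounded in $\Omega$. Let $\uK$ be a
bounded kernel such that
\begin{equation}\label{minor}
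0\le\uK(x,y)\le\frac{c_*}2\,\frac{\phi(y)+|x-y|^2}{|x-y|^{d+\alpha}},
\qquad x,y\in\Omega .
\end{equation}
Suppose that, for some $\eps>0$,
\begin{equation}\label{strict}
\partial_\tau\phi\ge\NN(\phi)-\int(W-w)_+(y)\uK(x,y)\dd y+\eps
\qquad\text{in }\Omega .
\end{equation}
Then Lemma~\ref{barrier} applies to $W_\omega$ for all $\omega$ below a
threshold that depends on $\phi,\eps,\uK$ but not on $w$.

In particular, if $w(\tau_1)\le(\phi(\tau_1)-\eps')_+^{\alpha/2}$ for some
$\eps'>0$, then $w\le W$ on $[\tau_1,\tau_2]$, and the support of $w$ stays at a
positive distance from $\partial\Omega$.
\end{proposition}

\begin{proof}
The function $Z=W_\omega^{b/n}$ has the required regularity. Let $\zeta$ and $K$
correspond to $W_\omega$. Then $\zeta=\frac{2n}\alpha\phi$ where
$\phi\ge\omega$, and $\zeta$ is comparable to $\phi-\omega/2$ where
$\omega/2<\phi\le\omega$. We show that the right side of \eqref{super2} exceeds
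$\NN(\phi)-\int(W-w)_+\uK$ by at most $o(1)$, uniformly as $\omega\to0$.

The difference $E=W-W_\omega$ is bounded in $C^{\alpha/2}$, is supported in
$\overline\Omega\cap\{\phi\le\omega\}$, and satisfies
$0\le E\le\omega^{\alpha/2}$. Since $\alpha/2>\alpha-1$, we have $TE\to0$
uniformly. Where $\phi\ge2\omega$, we have
$\phi|\A E|\le C\omega^{\alpha/2}\phi^{1-\alpha}=o(1)$. The H\"older bound and
$|\nabla^2W_\omega|\le C\omega^{\alpha/2-2}$ give
$|\A W_\omega|\le C\omega^{-\alpha/2}$. So where $\phi\le2\omega$, both
$\zeta\dv v[W_\omega]$ and $\phi\dv v[W]$ are $o(1)$.

It remains to treat the integral. If $\phi(x)\ge\omega$, then \eqref{key} gives
$K(x,y)\ge\uK(x,y)$ for all $y\in\Omega$. If $\phi(x)<\omega$, the numerator of
$K$ is at least $\phi(y)-\omega+\frac12|x-y|^2$, so $K\ge\uK$ when
$\phi(y)\ge2\omega$. In this case also $W_\omega(x)\le C\zeta(x)^{\alpha/2}$ and
$\zeta(x)\le C\omega$, so \eqref{bad} gives $\int W_\omega K_-=o(1)$. Finally,
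$\int_{\{\phi<2\omega\}}W\uK=o(1)$. Hence \eqref{strict} implies \eqref{super2}
for small $\omega$.

For the last statement take $\omega\le\eps'$. Then $Y(\tau_1)=0$, and so
$w\le W_\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{comparison}]
By scaling and translation, assume $t_0=1$ and $x_0=0$. For $n\ge1/2$, apply
Proposition~\ref{concave} with $\phi=R^2+\eps(1+\tau)-|y|^2$ and $\uK=0$, and
let $\eps\to0$.

Now let $n<1/2$, $\phi=1-|y|^2$ and $W=\phi_+^{\alpha/2}$. The numerator of $K$
equals $(2n-1)\phi(x)+\phi(y)+|x-y|^2$. It is negative at $x=(1-\delta)e$,
$y=(1-\delta^2)e$ for small $\delta$. Choose nonzero smooth functions
$\psi\ge0$ and $0\le D_0\le W$, supported in disjoint small balls around these
two points, so that $K<0$ on the product of the supports. Take $w(0)=W-D_0$.

Suppose that $D=W-w\ge0$ for all small $\tau$. Since $v[W]=0$ in $B_1$,
Lemma~\ref{chain} with $\Psi=w\psi$ gives
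\[
\ddt\int D\psi=Q(D):=-\int(W-D)\nabla\psi\cdot TD
+(1-n)\langle(W-D)\psi,\A D\rangle .
\]
The terms linear in $D$ are integrals of $D$ against bounded functions. After
symmetrization, $\int D\nabla\psi\cdot TD$ has a locally integrable kernel.
Moreover,
\begin{equation}\label{sym}
\langle D\psi,\A D\rangle=\frac12\int D^2\A\psi+\frac{\alpha c_*}2
\iint\psi(x)\frac{(D(x)-D(y))^2}{|x-y|^{d+\alpha}}\dd x\dd y .
\end{equation}
As $D(\tau)\to D_0$ boundedly and in $L^1$, Fatou's lemma gives
\[
\limsup_{\tau\to0}Q(D(\tau))\le Q(D_0)
=\frac\alpha2\iint\psi(x)\phi(x)^{\frac\alpha2-1}K(x,y)D_0(y)\dd x\dd y<0 .
\]
Since $\int D_0\psi=0$, we get $\int D(\tau)\psi<0$ for small $\tau>0$, a
contradiction.
\end{proof}

\section{Asymptotics}

Let $n\ge1/2$ and $V_\delta=(1+\delta-|y|^2)_+^{\alpha/(2n)}$. The scaling
$\rho\mapsto s^{\alpha/n}\rho(\tau,y/s)$ preserves \eqref{resc}, so we may
assume that $M=\int V_0$. Replacing $U_R(1+t)$ by $U_R(t)$ changes it by
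$O(1/t)$ in $L^1$, and $U_R(1+t)\le U_{R+C/t}(t)$ for $t\ge1$. Since
$\gamma\le1$, this replacement affects none of the upper bounds below.

\begin{proof}[Proof of Theorem~\ref{main}(i)]
By Proposition~\ref{confinement}, we can choose $r_0>2$ such that
$(r_0-1-|y|^2)^{\alpha/2}\ge\sup w$ on $B_{R_*}$. Fix $\delta\in(0,1)$, and
consider $\phi=r-|y|^2$ with $1+\delta\le r\le r_0$. The kernel
$\uK=c_0|x-y|^2$ satisfies \eqref{minor} for small $c_0$.

The mass of $W^{1/n}$ exceeds $M$ by a fixed amount. Hence $W-w\ge c_\delta$ on
a set of measure at least $c_\delta$. Consequently
$\int(W-w)_+\uK\dd y\ge2\eps$ for all $x$ and $\tau$, with
$\eps=\eps(\delta)>0$. So \eqref{strict} holds for
$r(\tau)=r_0-\eps(\tau-\tau_1)$, until $r$ reaches $1+\delta$. This takes a time
$\tau_\delta$ that does not depend on $\tau_1$. Proposition~\ref{concave} and
Lemma~\ref{barrier} give
\begin{equation}\label{stage1}
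\int\big(\rho(\tau_1+\tau_\delta)^b-V_\delta^b\big)_+^q
\le C_\delta\int_{|y|>R_*}\rho(\tau_1),
\end{equation}
and the right side tends to zero as $\tau_1\to\infty$. By H\"older's inequality,
$\int(\rho-V_\delta)_+\to0$. Since $\|\rho-V_0\|_1=2\int(\rho-V_0)_+$ and
$\delta$ is arbitrary, $\rho(\tau)\to V_0$ in $L^1$. The uniform bound on $\rho$
gives convergence in the other Lebesgue spaces.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unique}]
The function $\rho=k^{-1/n}\Phi$ is a stationary solution of \eqref{resc}. It
has compact support, by assumption or by Proposition~\ref{confinement}. We have
$v=\nabla\xi$ with $\xi\in H^1_\loc$, and testing the equation with $\xi$ gives
$\int\rho|v|^2=0$. Hence $wv[w]=0$. The operator $T$ does not depend on $n$, so
$w$ is a stationary energy solution of \eqref{resc} with $n=1$.
Theorem~\ref{main}(i) for $m=2$ gives $w=(R^2-|y|^2)_+^{\alpha/2}$.
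\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
We build a polynomial barrier that follows the linearized equation and is
lowered in proportion to its distance from the solution. We choose
$\sigma\in(0,\frac14)$, then the degree $2L$, and then $\eps$. In Steps 1--3 the
constants $c,C$ depend on none of these, while $C_L$ may depend on $\sigma$ and
$L$.

\medskip\noindent\emph{Step 1: the barrier.}
Let $\phi=1-|y|^2+F$, with $F\in\PP$ and $\|F\|<\delta$. Here
$\delta=\delta(\sigma,L)$ is so small that Lemma~\ref{contour} applies,
$\|F\|_{C^2(B)}\le\sigma/4$, and $|\dv v[W]|\le1/2$ in $\Omega$. Then
$\phi\ge\sigma/2$ for $|y|\le1-\sigma$, and $\phi\le3\sigma$ elsewhere. Put
\[
\uK(x,y)=c_0|x-y|^2+c_\sigma L^{\frac{d+\alpha}2}
\Big(1-\frac{|x-y|^2}9\Big)^L1_{\{|y|\le1-\sigma\}} .
\]
For $0<s\le3$ we have
$(1-s^2/9)^L\le e^{-Ls^2/9}\le CL^{-\frac{d+\alpha}2}s^{-d-\alpha}$. So
\eqref{minor} holds with $c_0,c_\sigma>0$ independent of $L$. The function
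\[
G(\tau,x)=\int(W-w)_+(y)\uK(x,y)\dd y
\]
belongs to $\PP$, is nonnegative on $B$, and depends continuously on
$(\tau,F)$.

Since $u_0$ has compact support, the right side of \eqref{stage1} vanishes for
large $\tau_1$. Hence $\rho\le V_\eps$ at some time, which we take as
$\tau=0$. By Peano's theorem there is a solution of
\begin{equation}\label{ode}
F'=\LL F-G+C_L\|F\|^2+\eps e^{-2\nu\tau},\qquad F(0)=2\eps,
\end{equation}
on a maximal interval $[0,\tau^*)$ on which $\|F\|<\delta$. Here $C_L$ is the
constant of the remainder in Lemma~\ref{contour}. The residual
$r=\partial_\tau\phi-\NN(\phi)$ satisfies
\[
\eps e^{-2\nu\tau}\le r+G\le C_LE,\qquad E:=\|F\|^2+\eps e^{-2\nu\tau}.
\]
By Proposition~\ref{concave}, $D:=W-w\ge0$ on $[0,\tau^*)$, and $w$ vanishes
near $\partial\Omega$.

\medskip\noindent\emph{Step 2: the excess of mass.}
Put
\[
\MM=\int(W^{1/n}-\rho),\qquad
g=\frac\alpha{2n}\int_\Omega\phi^{\frac\alpha{2n}-1}G .
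\]
Since $0\le w\le W$, the quantity $\MM$ is comparable to $\int DW^{1/n-1}$. As
$\frac\alpha{2n}\phi^{\frac\alpha{2n}-1}\NN(\phi)=\dv(W^{1/n}v[W])$ has integral
zero,
\begin{equation}\label{mass}
\MM'\le-g+C_LE .
\end{equation}
Since $G\ge0$ is a polynomial, $\|G\|\le C_Lg$. Integrating $\uK$ in $x$ gives
\begin{equation}\label{gain}
g\ge c\int D+c'_\sigma L^{\alpha/2}\int_{|y|\le1-\sigma}D ,
\end{equation}
with $c'_\sigma>0$ independent of $L$. If $n<1$, the weight $W^{1/n-1}$ is small
for $|y|>1-\sigma$. So in this case $g$ dominates any given multiple of $\MM$,
if we take $\sigma$ small and then $L$ large.

\medskip\noindent\emph{Step 3: the boundary layer for $n\ge1$.}
Let $\beta=1/(2n)$, $\varphi=W^\beta$ and $J=\int D\varphi$, so that
$0\le J\le C\MM$. We claim that
\begin{equation}\label{release}
J'\ge c\int DW^{\beta-1}-CJ-Cg .
\end{equation}
Write $v_0=v[W]$, so that $v=v_0-TD$. Since $\varphi$ is smooth near the support
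of $w$, Lemma~\ref{chain} applies to $w\varphi$. Subtract the result from the
derivative of $\int W\varphi$, and use
\[
\partial_\tau\varphi-\nabla\varphi\cdot v_0
=\beta n\varphi\dv v_0+\tfrac{\alpha\beta}2\,\varphi r/\phi,
\qquad
W\nabla\varphi=\tfrac\beta{1+\beta}\nabla W^{1+\beta}.
\]
This gives
\begin{align*}
J'={}&(\beta n+n-1)\int D\varphi\dv v_0
+\frac\alpha2\int_\Omega(W+\beta D)\frac{\varphi r}\phi
-\Big(n-1+\frac\beta{1+\beta}\Big)\int D\,\A W^{1+\beta}\\
&+\int D\nabla\varphi\cdot TD+(n-1)\langle D\varphi,\A D\rangle .
\end{align*}
All terms are well defined, because $D\in H^{\alpha/2}$ for a.e.\ $\tau$ and
$D=W$ near $\partial\Omega$. The first term is at least $-CJ$. The second is at
least $-Cg$, since $r\ge-G$, $D\le W$ and $1+\beta\ge1/n$.

For the third term we use a convexity argument as in \cite{CC}. For
$x\in\Omega$,
\[
W(x)^{1+\beta}-W(y)^{1+\beta}\le(1+\beta)W(x)^\beta(W(x)-W(y))
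-\beta W(x)^{1+\beta}1_{\{y\notin\Omega\}} .
\]
Moreover $0<\A W=d-\dv v_0\le C$ in $\Omega$, and
$\int_{\R^d\setminus\Omega}|x-y|^{-d-\alpha}\dd y\ge c\phi(x)^{-\alpha}
=cW(x)^{-2}$. Hence $\A W^{1+\beta}\le CW^\beta-cW^{\beta-1}$.

The last two terms are nonnegative. Indeed, $\varphi$ is concave in $\Omega$,
so
\[
\int D\nabla\varphi\cdot TD=\frac{c_*}2\iint D(x)D(y)
\frac{(\nabla\varphi(x)-\nabla\varphi(y))\cdot(y-x)}{|x-y|^{d+\alpha}}
\dd x\dd y\ge0 .
\]
Also $\A\varphi\ge\beta W^{\beta-1}\A W\ge0$ in $\Omega$, by concavity of
$s\mapsto s^\beta$. So $\langle D\varphi,\A D\rangle\ge0$ by \eqref{sym} with
$\psi=\varphi$, in which $D^2\A\varphi$ is bounded. This proves
\eqref{release}.

\medskip\noindent\emph{Step 4: decay of the barrier.}
Put $\Lambda=\MM$ if $n<1$, and $\Lambda=\MM-\kappa J$ if $n\ge1$. Choose
$\kappa>0$, independent of $\sigma$ and $L$, so small that
$\MM/2\le\Lambda\le\MM$ and that $\kappa C\le1/2$ for the constant in
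\eqref{release}. For $n\ge1$ and $|y|>1-\sigma$ we have
$W^{\beta-1}\ge(3\sigma)^{-\alpha\beta/2}W^{1/n-1}$ in $\Omega$. So in both
cases, by \eqref{mass}--\eqref{release}, we can fix $\sigma$ and then $L$ such
that
\begin{equation}\label{Lambda}
\Lambda'\le-(2\nu+1)\Lambda-\tfrac14g+C_LE .
\end{equation}
From now on constants may depend on $\sigma$ and $L$.

Write $F=F_0+F_1+F_2$ according to Lemma~\ref{spectrum}. On
$\PP_1\oplus\PP_2$, use the norm
$\|F\|_*=\sup_{\tau\ge0}e^\tau\|e^{\tau\LL}F\|$. The mass of $W^{1/n}$ is
$M+\MM$, and it lies between the masses of $V_{F_0\pm C\|F_1+F_2\|_*}$. Hence
$|F_0|\le C(\MM+\|F_1+F_2\|_*)$.

Let $X=\|F_1+F_2\|_*+C_1\Lambda$, with $C_1$ large. Then $\|F\|\le CX$ and
$X(0)\le C\eps$. By \eqref{ode}, \eqref{Lambda} and $\|G\|\le Cg$,
\[
X'\le-X+CX^2+C\eps e^{-2\tau}.
\]
For small $\eps$ this gives $X\le C\eps e^{-\tau}$, and therefore
$\tau^*=\infty$.

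\medskip\noindent\emph{Step 5: the centre and the rate.}
Suppose that $\|F\|=O(e^{-\theta\tau})$ for some $\theta\in[1,\nu]$. By Step 4
this holds for $\theta=1$. Then $E=O(e^{-2\theta\tau})$, and \eqref{Lambda}
shows that $\Lambda$ and $\int_\tau^{\tau+1}g$ are $O(e^{-2\theta\tau})$. Hence
$\int_\tau^{\tau+1}\|F'-\LL F\|=O(e^{-2\theta\tau})$. Since $F_0\to0$, Duhamel's
formula and Lemma~\ref{spectrum} give a vector $z_0$ such that
\begin{equation}\label{boot}
F=2e^{-\tau}z_0\cdot y+O(e^{-\theta'\tau}),\qquad
\theta'=\min\{\nu,\tfrac32\theta\}.
\end{equation}
With $\theta=1$ we obtain $\rho\le V_{Ce^{-\theta'\tau}}(\cdot-e^{-\tau}z_0)$. By
conservation of mass,
$\|\rho-V_0(\cdot-e^{-\tau}z_0)\|_1=o(e^{-\tau})$. This property determines
$z_0$, because $\|V_0(\cdot-z)-V_0\|_1$ is comparable to $|z|$ for small $z$.

Translating $u$ in space translates $\rho$ by $e^{-\tau}$ times a fixed vector.
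So we may translate $u$ to make $z_0=0$; this defines $x_0$. Repeat the
construction for the translated solution. The new vector in \eqref{boot} must
be zero. Finitely many applications of \eqref{boot} then give
$\|F\|=O(e^{-\nu\tau})$, so that $\rho\le V_{Ce^{-\nu\tau}}$. Since
$\lambda\nu=\gamma$, this is the first inequality in \eqref{rate}. The second
follows from conservation of mass.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
The first claim follows from \eqref{rate}, because $\gamma>\lambda$ and
$\|U_R(t,\cdot-x_0)-U_R(t)\|_1$ is comparable to $|x_0|t^{-\lambda}$. If
$\gamma=1$, the solution $U_R(1+t)$ proves the second.

Let $\gamma<1$, so that $d\ge2$ and $\nu=\mu_{2,0}<\mu_{0,1}$. If $F$ is a small
even polynomial of degree two, the residue in \eqref{cf} is linear in $x$. So
$\NN(1-|y|^2+F)$ is again an even polynomial of degree at most two. The ordinary
differential equation $F'=\NN(1-|y|^2+F)$ therefore produces energy solutions
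supported in ellipsoids.

This equation preserves the manifold of those $F$ that have mass $M$. On it,
$F=0$ is a sink with eigenvalues $-\mu_{2,0}$ and $-\mu_{0,1}$. Start on this
manifold from $F=\eps y_1y_2+O(\eps^2)$. Then $\|F\|\le C\eps e^{-\nu\tau}$, and
by Duhamel's formula the coefficient of $y_1y_2$ is
$\eps e^{-\nu\tau}(1+O(\eps))$. The solution is even, so $x_0=0$, and
$\|\rho-V_0\|_{L^1(B_{1/2})}\ge ce^{-\nu\tau}$. Since $\gamma<1$, the claim
follows.
\end{proof}

\begin{remark}
All the numbers \eqref{mu} with $\ell+j\ge1$ are positive for every $m>1$, so
they do not indicate an instability below $m=3/2$. Whether
Theorem~\ref{main}(i) holds for $1<m<3/2$ remains open. By
Theorem~\ref{comparison}, the self-similar solutions cannot serve as barriers
there.
\end{remark}

\end{document}
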